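# Recognizing infra-nilmanifold automorphisms from one unstable leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Anosov diffeomorphism is conjectured to be topologically conjugate to an affine automorphism of an infra-nilmanifold. We show that for a transitive Anosov diffeomorphism $f$ this is decided on an arbitrarily small piece of a single unstable leaf. Suppose that such a piece maps onto a set of positive measure in a nilpotent Lie group of the same dimension, and that an expanding automorphism $A$ separates the images no faster than $f$ separates the points. Then $\log|\det A|$ is at most the entropy of $f$. We prove that the conjecture holds for $f$ if and only if equality can be achieved. Nothing is assumed about the stable leaves, the regularity of the foliations or the topology of the manifold.

## 1. Anosov diffeomorphisms and their unstable leaves

A diffeomorphism $f$ of a closed connected manifold $M$ is called Anosov if $TM$ is the sum of two continuous invariant subbundles $E^s$ and $E^u$, the first uniformly contracted and the second uniformly expanded. All known examples come from one construction. Let $G$ be a simply connected nilpotent Lie group. Let $\Gamma\subseteq G\rtimes \mathrm{Aut}(G)$ be a discrete torsion-free group which has finite image in $\mathrm{Aut}(G)$ and acts cocompactly on $G$. The quotient $\Gamma\backslash G$ is an infra-nilmanifold. An affine map of $G$ normalizing $\Gamma$ descends to an affine infra-nilmanifold automorphism, which is Anosov when its linear part has no eigenvalue of absolute value $1$. We call $f$ *algebraic* if it is topologically conjugate to such a map.

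The classification of manifolds with an Anosov diffeomorphism therefore has two parts. The first is to decide which infra-nilmanifolds carry a hyperbolic automorphism. Porteous [22] did this for flat manifolds, and Dekimpe and Deré [6] for infra-nilmanifolds modeled on free nilpotent groups; see also [7]. The second is the conjecture of Anosov and Smale that every Anosov diffeomorphism is algebraic (see [25]). This paper concerns the second part.

The conjecture is known on infra-nilmanifolds [8, 19], in codimension one [8, 21] and under a pinching condition on the derivative [3]. It is also known for classes of uniformly quasiconformal maps [14], and when the splitting is smooth and a connection or a symplectic form is preserved [1]. Recent work treats holomorphic maps of codimension one [26] and volume-preserving actions of higher-rank lattices [18]. The results closest to ours are the necessary and sufficient conditions of Hammerlindl [11] and Nekrashevych [20]. Both require a global product structure on the universal cover, which is the hard thing to obtain. Our condition is local and involves only one of the two foliations.

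To state it, let $u=\dim E^u$, let $h$ be the topological entropy of $f$, and write $d^u$, $d^s$ for the distances inside the leaves, in an adapted metric. The *separation time* of two points of one unstable leaf is
$$\tau(y,z)=\sup\{n\in\mathbb Z : d^u(f^ny,f^nz)\le 1\}.$$
Let $N$ be a simply connected nilpotent Lie group with a left-invariant Riemannian distance $d$. Let $A$ be an *expanding* automorphism of $N$, meaning that all its eigenvalues have absolute value greater than $1$. We define $\tau_A$ on $N$ in the same way, using $A$ and $d$. A map $\varphi$ from a subset of an unstable leaf to $N$ is *$A$-Lipschitz* if, for some constant $C$,
$$\tau_A(\varphi y,\varphi z)\ge \tau(y,z)-C\qquad\text{for all }y,z.$$
It is *$A$-bi-Lipschitz* if moreover $\tau_A(\varphi y,\varphi z)\le\tau(y,z)+C$. These are the usual notions for the dynamical metrics introduced by Hamenstädt [10]. The map $\varphi$ is not required to be equivariant.

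**Theorem 1.1.** *Let $f$ be a transitive Anosov diffeomorphism. Then the following are equivalent:*

*$f$ is topologically conjugate to an affine infra-nilmanifold automorphism.*
$$\Updownarrow$$
*There are a $u$-dimensional simply connected nilpotent Lie group $N$, an expanding automorphism $A$ of $N$ with $|\det A|=e^{h}$, and an $A$-Lipschitz map from an open subset of one unstable leaf to $N$ whose image has positive Haar measure.*

An image of positive measure always forces $|\det A|\le e^h$, so the algebraic diffeomorphisms are exactly those for which this inequality can be an equality. For $u=1$ the second condition always holds: take for $\varphi$ the length in the Margulis measure. Theorem 1.1 thus extends the codimension one theorem of Franks to all dimensions and all nilpotency classes.

It also shows that a transitive counterexample cannot be built by keeping the unstable leaves of a known example and changing the stable ones. Flows behave differently. Every transitive Anosov flow on a $3$-manifold has a Margulis length on its strong unstable leaves, and many such flows are not algebraic [12].

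We do not prove the conjecture itself, since we do not know how to produce $\varphi$ for an arbitrary $f$. For transitive $f$, we reduce it to this question about one small piece of one leaf.

Call an $A$-bi-Lipschitz homeomorphism from a whole unstable leaf onto $N$ a *chart*. The difficult direction of Theorem 1.1 will follow from the next result, in which transitivity is not assumed.

**Theorem 1.2.** *Let $f$ be an Anosov diffeomorphism. Suppose that every unstable leaf has a chart, with the same pair $(N,A)$ and the same constant. Then $f$ is algebraic.*

In the second section we prove the first direction of Theorem 1.1 and reduce the other one to Theorem 1.2. The reduction adapts blow-up arguments of David and Semmes [5] and of Bonk and Kleiner [2].

The third section contains the main work. We build the global product structure one subgroup of $N$ at a time. The first step is a comparison of lengths of the kind used in [3, 20]. For the later steps we borrow two ideas. Invariant coset foliations and their normalizers appear in the quasisymmetric rigidity of nilpotent groups [4, 17], and nearby unipotent orbits drift apart along the normalizer [23]. The rigidity theorems of [4, 17] concern globally defined maps, whereas the stable holonomy is only given locally, and extending it is the whole problem. The last two sections give a version without transitivity and some applications.

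## 2. A condition on the entropy

We choose the metrics and constants $1<\lambda\le\Lambda$ so that $f$ multiplies $d^u$, $f^{-1}$ multiplies $d^s$, and $A$ multiplies $d$, by factors between $\lambda$ and $\Lambda$. Then $\tau(y,z)\ge n$ if and only if $d^u(f^ny,f^nz)\le1$. We put
$$B_n(y)=\{z:\tau(y,z)\ge n\},$$
and use the same notation in $N$. These balls are compact and connected. A change of metric, or a topological conjugacy, changes $\tau$ by a bounded amount. The letter $C$ denotes constants and $p$ denotes polynomials; both may change from line to line.

After rescaling the metric of $M$, the local product structure takes the following form. If $d^u(y,z)\le1$ and $d^s(y,y')\le 1$, there is a point $z'\in W^s(z)\cap W^u(y')$ with $d^s(z,z')\le2$ and $d^u(y',z')\le2$. It is unique with these properties and depends continuously on the data.

Let $(y_t)_{t\in[0,1]}$ be a *stable path*, that is, a path in a stable leaf, and let $z\in W^u(y_0)$. A *transport* of $z$ along $(y_t)$ is a stable path $(z_t)$ with $z_0=z$ and $z_t\in W^u(y_t)$, such that $d^u(y_t,z_t)$ is bounded. We also call $(z_t)$ the *trace* of $z$.

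**Lemma 2.1.**

1. *A point has at most one transport along $(y_t)$. If $(z_t)$ is a trace, then transporting along $(z_t)$ is the same as transporting along $(y_t)$.*
2. *Suppose that $\tau(y_0,z)\ge n$ and that the path $(f^ny_t)$ has $d^s$-diameter at most $1$. Then $z$ can be transported, with $d^u(f^ny_t,f^nz_t)\le2$ and $d^s(f^nz_0,f^nz_t)\le2$.*
3. *If $z$ can be transported along every stable path starting at $y_0$, then $z_1$ depends only on $y_1$.*

*Proof.* Part 2 is the local product structure at time $n$. For part 1, apply $f^{-m}$ with $m$ so large that both transports stay within distance $1$ of $f^{-m}y_t$. By local uniqueness, the set of times at which they agree is open and closed. The second statement of part 1 is clear from the definition. For part 3, use part 2 to move each $z_t$ to a nearby path with the same endpoints. This shows that $z_1$ is unchanged under small deformations of the path, and stable leaves are simply connected. ∎

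**Lemma 2.2.** *Let $x_j\to x$ in $M$ and $m_j\to\infty$. Let $\psi_j:B_{-m_j}(x_j)\to N$ be $A$-Lipschitz maps with a common constant. There are maps $\iota_j$, from larger and larger balls of $W^u(x)$ to $B_{-m_j}(x_j)$, which change $\tau$ by at most a fixed constant and have the following property. After left translations, a subsequence of $\psi_j\circ\iota_j$ converges locally uniformly to an $A$-Lipschitz map $\psi:W^u(x)\to N$.*

*If the $\psi_j$ are $A$-bi-Lipschitz with a common constant and $\dim N=u$, then $\psi$ is a chart. Its constant depends only on the common constant.*

*Proof.* Let $\iota_j$ be the transport along the short stable geodesic from $x$ to the local unstable leaf of $x_j$. By Lemma 2.1(2), any given ball lies in its domain for large $j$, and there it changes $\tau$ by at most a fixed constant. Normalize by $\psi_j\iota_j(x)=e$ and apply the Arzelà–Ascoli theorem. The inequalities between $\tau$ and $\tau_A$ pass to the limit, with a slightly larger constant. In the bi-Lipschitz case $\psi$ is continuous, injective and proper. By invariance of domain its image is open and closed, so it is a homeomorphism onto $N$. ∎

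For the rest of this section $f$ is transitive. The unstable leaves then carry the Margulis measures $\nu$ (see [24]). They satisfy $\nu(fE)=e^h\nu(E)$, and the measure of a unit ball lies between two positive constants. Hence
$$C^{-1}e^{-hn}\le\nu(B_n(y))\le Ce^{-hn}.\tag{2.1}$$
The Haar measure of $B_n(g)\subseteq N$ is a constant times $|\det A|^{-n}$. For small $\varepsilon>0$, the functions $e^{-\varepsilon\tau}$ and $e^{-\varepsilon\tau_A}$ are comparable to metrics for which these measures are doubling. So the Vitali covering lemma, the maximal inequality and the Lebesgue density theorem are available [13].

A compact piece of a leaf is covered by $O(e^{hn})$ balls $B_n$. Therefore an $A$-Lipschitz image is a null set when $|\det A|>e^h$. When $|\det A|=e^h$, the covering lemma shows that $A$-Lipschitz maps take $\nu$-null sets to null sets.

The first direction of Theorem 1.1 is now easy. Let $f$ be induced by an affine map of $G$ with linear part $\delta$, and let $G^u$ be the unstable subgroup of $\delta$. The unstable leaves lift to the cosets $gG^u$, and $gk\mapsto k$ is a chart for $A=\delta|_{G^u}$. Counting separated points with (2.1) gives $|\det A|=e^h$. Both facts are preserved by topological conjugacy.

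**Proposition 2.3.** *If the second condition of Theorem 1.1 holds, then all unstable leaves have charts with a common constant.*

*Proof.* Let $\varphi:O\to N$ be the given map. We may assume that $O$ is relatively compact in its leaf.

*Step 1: a limit of bounded multiplicity.* Apply the maximal inequality to the finite measure $\varphi_*(\nu|_O)$. For some $K_0$, the set
$$Z=\{g\in\varphi(O):\ \nu(\varphi^{-1}B_n(g))\le K_0e^{-hn}\text{ for all }n\}$$
has positive Haar measure. So $E=\varphi^{-1}(Z)$ has positive $\nu$-measure. Let $y$ be a density point of $E$, and choose $n_j\to\infty$ such that $f^{n_j}y$ converges to some $x$. Lemma 2.2, applied to $A^{n_j}\varphi f^{-n_j}$, gives a limit $\psi:W^u(x)\to N$. We claim that there is $K$ such that
$$\psi^{-1}(B_n(g))\text{ is covered by }K\text{ balls }B_n,\quad\text{for all }g\in N,\ n\in\mathbb Z.\tag{2.2}$$

Let $z_1,\dots,z_m$ be points of this preimage with $\tau(z_i,z_k)<n$ for $i\ne k$, and put $z_i^j=f^{-n_j}\iota_j(z_i)$. Since $y$ is a density point, $B_{n+n_j}(z_1^j)$ contains a point $y_j\in E$ for large $j$. There is a constant $C$, independent of $n$ and of the $z_i$, such that for large $j$ the balls $B_{n+n_j+C}(z_i^j)$ are disjoint and are mapped by $\varphi$ into $B_{n+n_j-C}(\varphi y_j)$. By (2.1) and the definition of $Z$, this bounds $m$. Taking a maximal set of points $z_i$ gives (2.2).

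*Step 2: a bi-Lipschitz piece.* By (2.2), every point has at most $K$ preimages under $\psi$. We use [2, Theorem 3.4]: if every non-empty open subset of a compact metric space has dimension at least $u$, then a continuous map of bounded multiplicity from that space to $\mathbb R^u$ restricts to a covering map on a dense open set. Since $N\cong\mathbb R^u$, there is an open set $O'$ which $\psi$ maps homeomorphically onto an open set.

Let $O''\subseteq O'$ be a sufficiently small ball, let $y\neq z$ be in $O''$, and put $n=\tau_A(\psi y,\psi z)$. Then $B_n(\psi y)\subseteq\psi(O')$. The preimage of this ball in $O'$ is connected, contains $y$ and $z$, and is covered by $K$ balls $B_n$. Hence $d^u(f^ny,f^nz)\le2K$, and $\tau(y,z)\ge n-C$. So $\psi$ is $A$-bi-Lipschitz on $O''$.

*Step 3: all leaves.* The points with a dense forward orbit form a dense union of stable leaves, so $O''$ contains such a point $y'$. Every point of $M$ is a limit of points $f^{n_j}y'$ with $n_j\to\infty$. Lemma 2.2, applied to $A^{n_j}\psi f^{-n_j}$, gives a chart of its leaf. ∎

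## 3. Construction of a global product structure

In this section we prove Theorem 1.2. We work in the universal cover $\widetilde M$, whose leaves project isometrically onto those of $M$. We fix one chart for each unstable leaf, all with the same constant. No compatibility between the charts of different leaves is assumed.

### 3.1 Admissible subgroups

Let $H\subseteq N$ be a connected $A$-invariant subgroup. If $\varphi$ is the chart of $W^u(y)$, the *$H$-leaf* of $y$ is
$$H(y)=\varphi^{-1}(\varphi(y)H).$$
An *$H$-step* is a move of $d^u$-length at most $1$ between two points of one $H$-leaf. A *stable step* is a move of $d^s$-length at most $1$ inside a stable leaf. An *$H$-chain* is a finite sequence of steps of these two kinds.

**Lemma 3.1.**

1. *The charts are quasi-isometries with uniform constants. Two points of an $H$-leaf at distance at most $R$ are joined by at most $p(R)$ $H$-steps.*
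2. *There is $a>0$ with the following property. If $R\ge2$, $d^u(y,z)\le R$ and $d^s(y,y')\le R^{-a}$, then $z$ can be transported along a shortest path from $y$ to $y'$. Its endpoint $z'$ satisfies $d^s(z,z')\le1$ and $d^u(y',z')\le R^a$.*

*Proof.* A chart and its inverse take points at distance at most $1$ to points at bounded distance. Both spaces are geodesic, so the chart is a quasi-isometry. If $k\in H$ and $d(e,k)\le R$, then $A^{-n}k$ is bounded for $n=\lceil\log_\lambda R\rceil$. So $k=\exp X$ with $|X|\le C\Lambda^n$, and we subdivide the path $\exp(tX)$. Part 2 is Lemma 2.1(2) at time $-n$. ∎

Consider the following property.

**(A1)** *Every $z\in H(y_0)$ can be transported along every stable path $(y_t)$, and $z_1\in H(y_1)$.*

Under (A1), Lemma 2.1 gives bijections $T_{y,y'}:H(y)\to H(y')$ for $y'\in W^s(y)$, which compose in the obvious way. If $w\in H(y)$ and $w'=T_{y,y'}w$, then $T_{w,w'}=T_{y,y'}$.

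The *shadow* of an $H$-chain $x_0,\dots,x_m$ is the sequence $y_i\in W^s(x_0)\cap H(x_i)$ defined as follows. We start with $y_0=x_0$. For an $H$-step we put $y_{i+1}=y_i$, and for a stable step we put $y_{i+1}=T_{x_i,x_{i+1}}y_i$.

**(A2)** *There is a polynomial $p$ such that the shadow of every $H$-chain with $m$ steps satisfies $d^s(x_0,y_m)\le p(m)$ and $d^u(y_m,x_m)\le p(m)$.*

We call $H$ *admissible* if it satisfies (A1) and (A2). The trivial subgroup is admissible. We will show that every admissible $H\ne N$ is contained in a larger one.

### 3.2 The slowest directions in the normalizer

Fix an admissible subgroup $H\neq N$, with Lie algebra $\mathfrak h\subset\mathfrak n$. Let $\mathfrak p$ be the normalizer of $\mathfrak h$, and put $P=\exp\mathfrak p$. Since $\mathfrak n$ is nilpotent, $\mathfrak p\ne\mathfrak h$. The automorphism $A$ acts on $Q=P/H$ and on its Lie algebra $\mathfrak q$. Let $\mu>1$ be the smallest absolute value of an eigenvalue of $A$ on $\mathfrak q$, and put
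$$V=\{v\in\mathfrak q:\ \sup_{n\ge0}\mu^{-n}|A^nv|<\infty\}.$$
This is the real span of the eigenvectors whose eigenvalue has absolute value $\mu$. We give $V$ a Euclidean norm for which $\mu^{-1}A$ is an isometry.

A Lipschitz path in $Q$ is *horizontal* if its left logarithmic derivative lies in $V$ almost everywhere. Its *speed* is the norm of this derivative. The automorphism $A$ multiplies speeds by $\mu$.

Let $c:[0,\ell]\to W^u(y)$ be a path with $c(0)=y$, and let $\varphi$ be the chart of this leaf. We say that $c$ is *horizontal of speed at most $L$* if $\varphi(y)^{-1}\varphi(c(s))$ lies in $P$ and its image in $Q$ is a horizontal path of speed at most $L$.

**Proposition 3.2.** *There is a constant $L$ with the following property. Let $c$ be horizontal of speed at most $1$, and suppose that all its points can be transported along a stable path from $y=c(0)$ to $y'$. Then the transported path $c'$ is horizontal of speed at most $L$.*

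The essential point is that $L$ does not depend on the stable path.

*Proof.* Apply Lemma 2.1(2) along the trace of $c(s)$, with $n$ large. It shows that the transported points depend continuously on $s$, and that the traces of the points of $c$ have $d^s$-diameter at most some number $T$. Let $\varphi,\varphi'$ be the charts of $W^u(y)$ and $W^u(y')$. After left translations we have $\varphi(y)=\varphi'(y')=e$. Put $g(s)=\varphi'(c'(s))$.

*Step 1: neighbouring cosets stay close over an exponentially large distance.* We claim that there is a constant $C_1$, independent of the two paths, and some $\varepsilon>0$, such that for all large $n$
$$k^{-1}g(s)^{-1}g(s')\in B_{n-C_1}(e)\,H\tag{3.1}$$
whenever $|s-s'|\le\mu^{-n}$, $k\in H$ and $d(e,k)\le e^{\varepsilon n}$.

Let $w'\in H(c'(s))$ be the point with $\varphi'(w')=g(s)k$. By (A1) we can transport it backwards along the trace of $c(s)$, to a point $w\in H(c(s))$. Each point of the trace of $w$ is the end of the shadow of an $H$-chain. This chain starts at $w'$, goes to $c'(s)$ by $H$-steps, and continues with at most $T+1$ stable steps. By Lemma 3.1(1) and (A2), the trace of $w$ has diameter at most $p(e^{\varepsilon n}+T)$. For small $\varepsilon$ and large $n$, this is less than $\lambda^{n/2}$.

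The image of $A^n\big(\varphi(c(s))^{-1}\varphi(c(s'))\big)$ in $Q$ is joined to the identity by a horizontal path of length at most $1$. Hence there is $q\in P\cap B_{n-C}(e)$ with
$$\varphi(c(s'))H=\varphi(c(s))\,qH,$$
where $C$ is independent of the paths. Let $w_1$ be the point with $\varphi(w_1)=\varphi(w)q$. Since $q$ normalizes $H$, we have $w_1\in H(c(s'))$. Moreover $\tau(w,w_1)\ge n-C$.

By Lemma 2.1(2), $w_1$ can be transported along the trace of $w$, to a point $w_1'$ with $\tau(w',w_1')\ge n-C$. By (A1) and Lemma 2.1(1), $w_1'\in H(c'(s'))$. Read in the chart $\varphi'$, these two statements give (3.1).

*Step 2: the path $g$ lies in $P$.* Let $\mathfrak n_\rho$ be the sum of the generalized eigenspaces of $A$ whose eigenvalues have absolute value $\rho$. Then $[\mathfrak n_\rho,\mathfrak n_\sigma]\subseteq\mathfrak n_{\rho\sigma}$, and $A$-invariant subspaces are graded. Multiplication by $\rho^t$ on $\mathfrak n_\rho$ defines automorphisms $\delta_t$ of $N$.

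Choose a graded complement $\mathfrak c$ of $\mathfrak h$, and identify it with $\mathfrak n/\mathfrak h$. The map $\xi\mapsto\exp(\xi)H$ from $\mathfrak c$ to $N/H$ is a local diffeomorphism at $0$ and commutes with $\delta_t$. So it is a diffeomorphism. Let $\kappa:N/H\to\mathfrak n/\mathfrak h$ be its inverse, and let $\pi$ be the projection of $\mathfrak n/\mathfrak h$ onto the sum of the components with $\rho\ge\mu$.

The norm of $\delta_nA^{-n}$ grows polynomially in $n$. Hence $B_{n-C_1}(e)\subseteq\delta_{-n+C\log n}B_0(e)$, and for large $n$
$$|\pi\kappa(wH)|\le n^C\mu^{-n}\qquad\text{for all }w\in B_{n-C_1}(e).\tag{3.2}$$

For $\eta\in\mathfrak n$, consider the polynomial map
$$F_\eta:\mathfrak h\to\mathfrak n/\mathfrak h,\qquad F_\eta(X)=\pi\big(e^{\operatorname{ad}X}\eta-\eta \bmod\mathfrak h\big).$$
We claim that $F_\eta\ne0$ if $\eta\notin\mathfrak p$. The vectors $e^{\operatorname{ad}X}\eta-\eta$ span a non-zero $H$-submodule of $\mathfrak n/\mathfrak h$. By Engel's theorem it contains a non-zero $H$-fixed vector. The fixed vectors form the subspace $\mathfrak p/\mathfrak h=\mathfrak q$, on which $\pi$ is the identity by the choice of $\mu$. This proves the claim.

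Fix a complement $\mathfrak c'$ of $\mathfrak p$ in $\mathfrak n$. The polynomial $F_\eta$ has bounded degree, vanishes at $0$ and is linear in $\eta$. So there is $c_1>0$ such that
$$\sup_{|X|\le R}|F_\eta(X)|\ge c_1R\,|\eta|\qquad\text{for }\eta\in\mathfrak c',\ R\ge1.\tag{3.3}$$

Now let $|s-s'|\le\mu^{-n}$. By (3.1) with $k=e$, we can write
$$g(s)^{-1}g(s')H=\exp(\eta)\,qH,\qquad \eta\in\mathfrak c',\ q\in P,\quad|\eta|+d(e,q)\le C\lambda^{-n}.$$
For $X\in\mathfrak h$ we have
$$\exp(X)\exp(\eta)\,qH=\exp(e^{\operatorname{ad}X}\eta)\,qH,$$
because $q$ normalizes $H$. For small $\zeta\in\mathfrak n$, Taylor's formula gives
$$\kappa(\exp(\zeta)qH)=\kappa(qH)+(\zeta\bmod\mathfrak h)+O\big(|\zeta|\,(|\zeta|+d(e,q))\big).$$

Let $r$ be the nilpotency class of $N$. Take $R=e^{\varepsilon'n}$, where $0<\varepsilon'\le\varepsilon$ is so small that $R^{2r}\lambda^{-n}\le1$. For $|X|\le R$ and $\zeta=e^{\operatorname{ad}X}\eta$ we have $|\zeta|\le CR^r|\eta|$, so the error term above is $O(|\eta|)$. Apply (3.1) and (3.2) with $k=\exp(-X)$ and with $k=e$, and subtract. We obtain
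$$|F_\eta(X)|\le2n^C\mu^{-n}+C|\eta|\qquad\text{for }|X|\le R.$$
Together with (3.3), this gives
$$|\eta|\le Cn^C\mu^{-n}e^{-\varepsilon'n}=o(\mu^{-n}).$$

Now $g(s')P=g(s)\exp(\eta)P$, and $g$ stays in a compact set. So the path $g(s)P$ in $N/P$ moves by $o(\mu^{-n})$ on every interval of length $\mu^{-n}$, uniformly in the interval. It is therefore constant, and $g$ lies in $P$.

*Step 3: the image of $g$ in $Q$ is horizontal.* Call this image $\bar g$. Since $H\subseteq P$, Step 2 and (3.1) show that
$$A^n\big(\bar g(s)^{-1}\bar g(s')\big)\in\mathcal K\qquad\text{for }|s-s'|\le\mu^{-n}\text{ and large }n,\tag{3.4}$$
where $\mathcal K\subset Q$ is a compact set independent of the paths.

Write $\mathfrak q=\mathfrak q_\mu\oplus\mathfrak q'$, where $\mathfrak q'$ is the sum of the components with $\rho>\mu$. Then $\mathfrak q'$ is an ideal containing $[\mathfrak q,\mathfrak q]$. Let $b(s)$ be the image of $\bar g(s)$ in the vector group $Q/\exp\mathfrak q'\cong\mathfrak q_\mu$. Subdividing $[s,s']$ and using (3.4), we get
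$$|A^n(b(s')-b(s))|\le C\,(\mu^n|s'-s|+1)$$
for all large $n$. Hence $b(s')-b(s)\in V$. Dividing by $\mu^n$ and letting $n\to\infty$, we see that $b$ is $L$-Lipschitz, with $L$ independent of the paths.

Let $\gamma$ be the horizontal path in $Q$ which starts at $e$ and projects to $b$. For $|s-s'|\le\mu^{-n}$, the logarithms of $\bar g(s)^{-1}\bar g(s')$ and $\gamma(s)^{-1}\gamma(s')$ have the same component in $\mathfrak q_\mu$. Both lie in the image under $A^{-n}$ of a fixed compact set, so their components in $\mathfrak q'$ are $o(\mu^{-n})$. The corresponding increment of the path $\bar g\gamma^{-1}$ is
$$\gamma(s)\,\big[\bar g(s)^{-1}\bar g(s')\big]\,\big[\gamma(s)^{-1}\gamma(s')\big]^{-1}\gamma(s)^{-1},$$
which is therefore at distance $o(\mu^{-n})$ from the identity. So $\bar g\gamma^{-1}$ is constant, and $\bar g=\gamma$. ∎

### 3.3 Enlarging an admissible subgroup

Let $H'\subseteq P$ be the preimage of the subgroup of $Q$ generated by $\exp V$. It is connected and $A$-invariant, and it contains $H$ as a proper normal subgroup.

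For two points $y,z$ of one $H'$-leaf, let $D(y,z)$ be the infimum of the lengths of horizontal paths in $H'/H$ from the identity to the class of $\varphi(y)^{-1}\varphi(z)$. This is a pseudo-metric on the $H'$-leaf. By Chow's theorem it is finite, and it is uniformly bounded on pairs with $d^u(y,z)\le1$. Lifting horizontal paths to $H'$ and using Lemma 3.1(1), we also have
$$d^u(z,H(y))\le C\,(D(y,z)+1).\tag{3.5}$$

**Proposition 3.3.** *The subgroup $H'$ is admissible.*

*Proof.* We first prove (A1). Let $(y_t)$ be a stable path. Let $c:[0,\ell]\to H'(y_0)$ be horizontal of speed at most $1$, with $c(0)=y_0$.

Suppose that all points of $c$ can be transported up to time $t$, and let $z_t$ be one of the transported points. By Proposition 3.2, $z_t\in H'(y_t)$ and $D(y_t,z_t)\le L\ell$. The point $z_t$ itself may be very far from $y_t$. However, by (3.5), the leaf $H(z_t)$ contains a point $w$ with $d^u(y_t,w)\le C(L\ell+1)$.

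By Lemma 2.1(2), $w$ can be transported from time $t$ to time $\min(t+\theta,1)$. Here $\theta>0$ depends only on $\ell$ and on the modulus of continuity of $(y_t)$. By (A1) for $H$, the point $z_t$ can be transported along the trace of $w$. So all points of $c$ can be transported during a further time $\theta$, and after finitely many repetitions they reach time $1$.

Every $z\in H'(y_0)$ lies in the $H$-leaf of the endpoint of such a path $c$, with $\ell$ arbitrarily close to $D(y_0,z)$. So (A1) holds for $H'$. By Proposition 3.2,
$$D(T_{y,y'}z,\,T_{y,y'}z')\le L\,D(z,z')\qquad\text{for all }z,z'\in H'(y),\ y'\in W^s(y).\tag{3.6}$$

We now prove (A2). Take an $H'$-chain with $m$ steps and put $R=C_2(m+1)$, with $C_2$ chosen below. Subdivide every stable step into steps of length at most $R^{-a}$, with $a$ as in Lemma 3.1(2). This does not change the end of the shadow. Call the new chain $x_0,\dots,x_{m'}$ and its shadow $y_0,\dots,y_{m'}$. Then $m'\le p(m)$, and there are still at most $m$ $H'$-steps.

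Put $z_i=T_{y_i,x_0}x_i\in H'(x_0)$. A stable step does not change $z_i$. By (3.6), an $H'$-step moves it by a bounded $D$-distance. Hence $D(x_0,z_i)\le Cm$, and (3.6) gives $D(y_i,x_i)\le LCm$. By (3.5), for a suitable constant $C_2$ there are points
$$w_i\in H(y_i),\qquad d^u(w_i,x_i)\le R,\qquad w_0=x_0.$$

We join $w_i$ to $w_{i+1}$ by an $H$-chain with at most $p(m)$ steps, along which the shadow moves from $y_i$ to $y_{i+1}$. There are two cases.

- Suppose that $x_i\to x_{i+1}$ is an $H'$-step. Then $y_{i+1}=y_i$, and $w_i,w_{i+1}$ lie in one $H$-leaf at distance at most $2R+1$. We use Lemma 3.1(1).
- Suppose that it is a stable step, and put $\tilde w=T_{x_i,x_{i+1}}w_i$. By Lemma 3.1(2), $w_i\to\tilde w$ is a stable step and $d^u(x_{i+1},\tilde w)\le R^a$. This step moves the shadow to $T_{w_i,\tilde w}y_i=T_{x_i,x_{i+1}}y_i=y_{i+1}$. So $\tilde w$ and $w_{i+1}$ lie in $H(y_{i+1})$, at distance at most $R^a+R$. We again use Lemma 3.1(1).

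Altogether we get an $H$-chain from $x_0$ to $w_{m'}$ with polynomially many steps, whose shadow ends at $y_{m'}$. By (A2) for $H$, both $d^s(x_0,y_{m'})$ and $d^u(y_{m'},w_{m'})$ are polynomially bounded in $m$. Since $d^u(w_{m'},x_{m'})\le R$, this proves (A2) for $H'$. ∎

### 3.4 Proof of the other direction of the main theorem

We use the following case of the main theorem of Nekrashevych [20]; see also [11].

**Theorem 3.4.** *Let $f$ be an Anosov diffeomorphism of $M$. Suppose that there is a homeomorphism $W^u(x)\times W^s(x)\to\widetilde M$ taking the two families of slices onto the unstable and the stable leaves, and that $\pi_1(M)$ is virtually nilpotent. Then $f$ is algebraic.*

*Proof of Theorem 1.2.* We start from the trivial subgroup and apply Proposition 3.3 at most $u$ times. It follows that $N$ itself is admissible. So the map
$$\Phi:W^u(x)\times W^s(x)\to\widetilde M,\qquad\Phi(z,y)=T_{x,y}z,$$
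is defined everywhere, and it is continuous by Lemma 2.1. It maps $W^u(x)\times\{y\}$ onto $W^u(y)$, and $\{z\}\times W^s(x)$ onto $W^s(z)$.

Let $w=\Phi(z,y)$. For $d^u(w,w_1)<1$ and $d^s(w,w_2)<1$ we have
$$T_{w,w_2}w_1=\Phi\big(T_{y,x}w_1,\ T_{w,w_2}y\big).$$
This formula gives a continuous section of $\Phi$ through $(z,y)$, defined on the product box around $w$. By invariance of domain the section has open image. The boxes contain balls of a uniform radius, so $\Phi$ is a covering map. As $\widetilde M$ is simply connected, $\Phi$ is a homeomorphism.

It remains to bound the growth of $\pi_1(M)$. Every point at distance at most $m$ from $x$ is reached by an $N$-chain with at most $C(m+1)$ steps. By (A2), it lies within unstable distance $R$ of a point of the stable ball of radius $R$ around $x$, where $R=p(m)$.

The leaves have bounded geometry. They also have polynomial volume growth, because $f^{-n}$ maps an unstable ball of radius $\lambda^n$ into a unit ball, and $f^n$ does the same for stable balls. So the stable ball of radius $R$ is covered by polynomially many balls of radius $R^{-a}$. By Lemma 3.1(2), the ball of radius $m$ in $\widetilde M$ lies in the $1$-neighbourhood of polynomially many unstable balls of radius $R^a$. Hence its volume is polynomially bounded in $m$.

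By Gromov's theorem [9], $\pi_1(M)$ is virtually nilpotent, and Theorem 3.4 applies. ∎

Proposition 2.3 and Theorem 1.2 together give the remaining direction of Theorem 1.1.

## 4. Generalization to non-transitive diffeomorphisms

Transitivity was used only to construct the charts. If we start with bi-Lipschitz maps, it becomes a conclusion. Recall that a repeller of an Anosov diffeomorphism is a basic set which is a union of stable leaves.

**Theorem 4.1.** *Let $f$ be an Anosov diffeomorphism, and let $A$ be an expanding automorphism of a $u$-dimensional simply connected nilpotent Lie group $N$. Suppose that each repeller contains a point with a neighbourhood, in its unstable leaf, which admits an $A$-bi-Lipschitz map to $N$. Then $f$ is algebraic, and in particular transitive.*

*Proof.* Let $x_1,\dots,x_r$ be the given points, one in each repeller. By Lemma 2.1(2), there are $n_0$ and a neighbourhood $O$ of these points in $M$ such that the balls $B_{n_0}(x)$, for $x\in O$, admit $A$-bi-Lipschitz maps $\psi_x$ with a common constant.

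Suppose that $f^{-n_j}z\in O$ for a sequence $n_j\to\infty$. Lemma 2.2, applied to the maps $A^{n_j}\psi_{f^{-n_j}z}f^{-n_j}$, gives a chart of $W^u(z)$ with a constant independent of $z$.

These points $z$ are dense in $M$. Indeed, they include the unstable leaves of all points whose backward orbit is dense in a repeller, and the unstable sets of the repellers form an open dense subset of $M$. A second application of Lemma 2.2 gives charts of all leaves, and Theorem 1.2 applies. ∎

## 5. Some applications of Theorem 1.1

Our first application says that the large-scale dynamics on one periodic leaf already determines whether $f$ is algebraic.

**Corollary 5.1.** *Let $f$ be a transitive Anosov diffeomorphism and let $x$ be a point of period $k$. Suppose that there are an expanding automorphism $A$ of a simply connected nilpotent Lie group $N$ and a quasi-isometry $\psi:W^u(x)\to N$ such that $\psi\circ f^k$ is at bounded distance from $A\circ\psi$. Then $f$ is algebraic.*

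*Proof.* The hypotheses of Theorem 3.4 do not change when $f$ is replaced by a power, so we may assume that $k=1$. The maps $A^{-n}\psi f^n$ converge uniformly to a map $\varphi$ at bounded distance from $\psi$, and $\varphi f=A\varphi$. Since $\varphi$ is a quasi-isometry, this equation shows that it is $A$-bi-Lipschitz. Its image is closed, coarsely dense and invariant under $A^{-1}$, so it is all of $N$. Hence $\varphi$ is a chart and $\dim N=u$. The leaf $W^u(x)$ is dense, so Lemma 2.2 gives charts of all leaves, and Theorem 1.2 applies. ∎

The next result does not mention a model group. It is a length–volume inequality of Besicovitch–Derrick type, with a different exponent in each direction, together with its case of equality. For a single exponent and boundaries of hyperbolic groups, related rigidity was proved by Kinneberg [15]; see also [16].

**Corollary 5.2.** *Let $f$ be a transitive Anosov diffeomorphism. Let $K$ be a topological $u$-cube in an unstable leaf, with pairs of opposite faces $K_i^\pm$, and let $a_1,\dots,a_u>0$. Suppose that for every $i$*
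$$\inf\sum_je^{-a_i\tau(y_j,y_{j+1})}>0,$$
*where the infimum is taken over all finite sequences in $K$ from $K_i^-$ to $K_i^+$. Then $a_1+\dots+a_u\le h$. If equality holds, then $f$ is algebraic.*

*Proof.* Let $\varphi_i(y)$ be the same infimum over sequences from $K_i^-$ to $y$. Then
$$|\varphi_i(y)-\varphi_i(z)|\le e^{-a_i\tau(y,z)}.$$
So $\varphi=(\varphi_1,\dots,\varphi_u)$ is $A$-Lipschitz for $A=\operatorname{diag}(e^{a_1},\dots,e^{a_u})$ on $\mathbb R^u$. The function $\varphi_i$ vanishes on $K_i^-$ and has a positive lower bound on $K_i^+$. Apply the Poincaré–Miranda theorem to a slightly smaller cube. It shows that the image of the interior of $K$ contains a non-empty open box. The inequality now follows from Section 2, and the case of equality from Theorem 1.1. ∎

Finally we give a smooth condition. Unlike the condition of Benoist and Labourie [1], it asks for no smoothness transverse to the unstable leaves and for nothing on the stable bundle. In return it requires the derivative on $E^u$ to be constant.

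**Corollary 5.3.** *Let $f$ be a smooth transitive Anosov diffeomorphism. Suppose that $E^u$ has a continuous frame $X_1,\dots,X_u$, smooth along the unstable leaves and with continuous brackets, in which $df|_{E^u}$ is a constant matrix $A$. Then $f$ is algebraic.*

*Proof.* Write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. Then $c(fx)=A\cdot c(x)$ for the natural action of $A$ on such tensors. So $c$ takes its values in the subspace of tensors with a bounded two-sided orbit, and the powers of $A$ are uniformly bounded on that subspace. For $z\in W^u(y)$,
$$c(y)-c(z)=A^n\cdot\big(c(f^{-n}y)-c(f^{-n}z)\big)\longrightarrow0.$$
Unstable leaves are dense, so $c$ is constant.

The frame therefore spans a Lie algebra on which $A$ is an expanding automorphism, and such a Lie algebra is nilpotent. The vector fields are complete and the leaves are simply connected. So the corresponding simply connected group $N$ acts simply transitively on each leaf, with $f(x\cdot g)=f(x)\cdot A(g)$. The orbit maps are uniformly bi-Lipschitz for the Riemannian metrics, so their inverses are charts with a common constant. Theorem 1.2 applies. ∎

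## References

[1] Y. Benoist and F. Labourie, *Sur les difféomorphismes d'Anosov affines à feuilletages stable et instable différentiables*, Invent. Math. 111 (1993), 285–308.

[2] M. Bonk and B. Kleiner, *Rigidity for quasi-Möbius group actions*, J. Differential Geom. 61 (2002), 81–106.

[3] M. Brin and A. Manning, *Anosov diffeomorphisms with pinched spectrum*, Lecture Notes in Math. 898, Springer, 1981, 48–53.

[4] M. Carrasco Piaggio, *Orlicz spaces and the large scale geometry of Heintze groups*, Math. Ann. 368 (2017), 433–481.

[5] G. David and S. Semmes, *Fractured fractals and broken dreams*, Oxford University Press, 1997.

[6] K. Dekimpe and J. Deré, *Existence of Anosov diffeomorphisms on infra-nilmanifolds modeled on free nilpotent Lie groups*, arXiv:1304.6529.

[7] J. Deré and M. Mainkar, *Anosov diffeomorphisms on infra-nilmanifolds associated to graphs*, arXiv:2008.09717.

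[8] J. Franks, *Anosov diffeomorphisms*, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61–93.

[9] M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981), 53–78.

[10] U. Hamenstädt, *A new description of the Bowen–Margulis measure*, Ergodic Theory Dynam. Systems 9 (1989), 455–464.

[11] A. Hammerlindl, *Polynomial global product structure*, Proc. Amer. Math. Soc. 142 (2014), 4297–4303.

[12] M. Handel and W. Thurston, *Anosov flows on new three manifolds*, Invent. Math. 59 (1980), 95–103.

[13] J. Heinonen, *Lectures on analysis on metric spaces*, Springer, 2001.

[14] B. Kalinin and V. Sadovskaya, *On local and global rigidity of quasi-conformal Anosov diffeomorphisms*, J. Inst. Math. Jussieu 2 (2003), 567–582.

[15] K. Kinneberg, *Rigidity for quasi-Möbius actions on fractal metric spaces*, J. Differential Geom. 100 (2015), 349–388.

[16] K. Kinneberg, *Discrete length-volume inequalities and lower volume bounds in metric spaces*, Math. Z. 282 (2016), 747–768.

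[17] E. Le Donne and X. Xie, *Rigidity of fiber-preserving quasisymmetric maps*, Rev. Mat. Iberoam. 32 (2016), 1407–1422.

[18] H. Lee and A. Maldonado, *On the classification of volume-preserving Anosov actions by higher-rank lattices*, arXiv:2611.36597.

[19] A. Manning, *There are no new Anosov diffeomorphisms on tori*, Amer. J. Math. 96 (1974), 422–429.

[20] V. Nekrashevych, *Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds*, Adv. Math. 374 (2020); arXiv:1210.7383.

[21] S. Newhouse, *On codimension one Anosov diffeomorphisms*, Amer. J. Math. 92 (1970), 761–770.

[22] H. L. Porteous, *Anosov diffeomorphisms of flat manifolds*, Topology 11 (1972), 307–315.

[23] M. Ratner, *Strict measure rigidity for unipotent subgroups of solvable groups*, Invent. Math. 101 (1990), 449–482.

[24] D. Ruelle and D. Sullivan, *Currents, flows and diffeomorphisms*, Topology 14 (1975), 319–327.

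[25] R. Spatzier, *On the work of Zhiren Wang on rigidity in dynamics*, arXiv:2512.24444.

[26] J. Zhang, *Codimension-one holomorphic Anosov diffeomorphisms*, arXiv:2609.37695.
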